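# A short proof that the $n$th central moment has elicitation complexity $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia recently proved a conjecture of Frongillo and Kash: an elicitable and identifiable report that determines the $n$th central moment has at least $n$ coordinates. We give a short proof of the full theorem. It rests on one fact about convex functions: if every point is the midpoint of a horizontal segment on which the function is affine, then there are parallel such segments at infinitely many heights. The same argument gives the sharp bound for continuous reports and for convex losses, and it allows nonunique minimizers.

## 1. Introduction

Fix $n\ge2$ and distinct real outcomes $y_0,\dots,y_n$. The raw moments
$$x=(\mathbb EY,\mathbb EY^2,\dots,\mathbb EY^n)$$
are affine coordinates on the distributions over these outcomes, because the Vandermonde matrix is invertible. The positive distributions form an open simplex in $\mathbb R^n$. Let $U$ be any nonempty open convex subset of it, and write $\mathbb E_x$ for expectation under the distribution with moments $x$. Every expectation $\mathbb E_xh(Y)$ is affine in $x$. The $n$th central moment is
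$$\mu_n(x)=\mathbb E_x(Y-x_1)^n=(1-n)(-x_1)^n+\sum_{j=2}^n\binom nj(-x_1)^{n-j}x_j. \tag{1}$$

An *identifiable elicitation of $\mu_n$ in dimension $d$* consists of a report map $\Gamma:U\to\mathcal R\subseteq\mathbb R^d$, a real loss $L(r,y)$, a link $\psi$, and an identification function $V(r,y)\in\mathbb R^d$. For all $x\in U$ they satisfy
$$\operatorname*{arg\,min}_{r\in\mathcal R}\mathbb E_xL(r,Y)=\{\Gamma(x)\},\qquad \psi(\Gamma(x))=\mu_n(x), \tag{2}$$
$$\mathbb E_xV(r,Y)=0\iff\Gamma(x)=r\qquad(r\in\Gamma(U)). \tag{3}$$
No regularity is assumed of $\mathcal R$, $\Gamma$, $L$, $\psi$ or $V$.

**Theorem 1 (Jia [5]).** *For every $n\ge2$ and every such $U$, the least dimension of an identifiable elicitation of $\mu_n$ is $n$.*

The two functions $y-m$ and $(y-m)^n-c$ identify the pair $(m,c)=(x_1,\mu_n)$. So the theorem gives an unbounded gap between identification and identifiable elicitation.

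### Previous work

Frongillo and Kash [3] conjectured Theorem 1, and observed that an elicitable report determining $\mu_n$ also determines the mean. To my knowledge, Jia's is the only previous proof. It has four stages.

1. Compactness of the Grassmannian gives an open set on which the fibers of $\Gamma$ have constant dimension and continuously varying direction spaces.
2. Subgradients of the negative Bayes risk on a transversal are extended to the whole space by Hahn–Banach.
3. A monotonicity estimate shows that these subgradients form a $C^1$ manifold, and identifies its tangent spaces.
4. The manifold is shown to be locally invariant under a translation along which the mean varies. This forces it to have dimension $n$.

Jia also proves the bound without identification when $L$ and $\Gamma$ are both $C^1$, or when the loss and report set are definable in an o-minimal structure. These results use a separate argument.

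### What is new

We replace all four stages by Proposition 2. Its proof studies a single real-valued function, a partial minimum of the negative Bayes risk. It uses no subgradients, Grassmannians, manifolds or tangent spaces, and no continuity of fibers or of minimizers. Sections 2 and 3 contain the whole proof of Theorem 1. Beyond calculus, they use only that a convex function on an open convex set is continuous and almost everywhere differentiable [7, Theorems 10.1 and 25.5].

The simpler proof also gives more. Section 4, which is not needed for Theorem 1, extends the bound to continuous reports, convex losses and nonunique minimizers. The first and last of these are explicitly left open in [5, §6].

Several ingredients are borrowed, and are reproved where used. The link between reports and affine pieces of the Bayes risk is from [4, Lemma 8]. The leading-coefficient argument in Lemma 3 is from [3, Proposition 5]. Like [5], we minimize a linearly tilted function on a slice, and we finish by varying the mean. The function $G$ below is, up to signs, a partial Legendre transform. That this transform linearizes the equation $\det D^2f=0$ is classical (see [1, §7]), and it motivates Step 2.

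## 2. Parallel flat segments

Let $U\subseteq\mathbb R^n$ be nonempty, open and convex, and let $f:U\to\mathbb R$ be convex. All segments lie in $U$ and have distinct endpoints. Call a segment *flat* if $f$ is affine on it. Call it *horizontal* if $x_1$ is constant on it, and call that constant its *height*.

**Proposition 2.** *If every point of $U$ is the midpoint of a horizontal flat segment, then there are mutually parallel horizontal flat segments at infinitely many heights.*

*Proof.* **Step 1: choose a slice.** For $0\le k\le n-1$, write points as
$$(m,t,w)\in\mathbb R\times\mathbb R^k\times\mathbb R^{n-1-k}.$$
Call $k$ *good* if there are $m_0,w_0,p_0$ and a compact box $B\subseteq\mathbb R^k$, with $\{m_0\}\times B\times\{w_0\}\subset U$, such that every minimizer of
$$t\mapsto f(m_0,t,w_0)+p_0\cdot t\qquad(t\in B)$$
is interior to $B$.

The value $k=0$ is good, since the one-point box $\mathbb R^0$ has no boundary.

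The value $k=n-1$ is not good. Indeed, take a minimizer $t$ of largest Euclidean norm. If $t$ were interior, a short flat segment with midpoint $(m_0,t)$ would lie in $\{m_0\}\times B$. The function being minimized would be affine on this segment and minimal at its midpoint, hence constant. One endpoint would then give a minimizer of larger norm.

So we can fix a good $k\le n-2$ such that $k+1$ is not good. Take $m_0,w_0,p_0,B$ as in the definition. Let $s$ be the first coordinate of $w$. Freeze the other coordinates of $w$ at their values in $w_0$, and omit them from the notation. Put
$$G(m,s,p)=\min_{t\in B}\,\{f(m,t,s)+p\cdot t\}. \tag{4}$$
(When $k=0$, the variables $t$ and $p$ are absent.)

Since $f$ is continuous and $B$ is compact, having only interior minimizers is an open condition on $(m,s,p)$. Hence it holds on a set $I\times[a,b]\times P$, where $I$ is an open interval, $a<b$, $P$ is an open ball, and $I\times B\times[a,b]\subset U$. We consider $G$ on this set. It is concave in $p$, as a minimum of affine functions. It is jointly convex in $(m,s)$, as a partial minimum of a convex function.

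**Step 2: $G$ is affine in $s$.** Suppose this fails for some $(m,p)$. Choose $q$ so that $G(m,s,p)+qs$ takes equal values at $s=a$ and $s=b$. This function of $s$ is convex and nonconstant, so neither endpoint minimizes it. Therefore every minimizer of
$$(t,s)\mapsto f(m,t,s)+p\cdot t+qs\qquad\text{on }B\times[a,b]$$
has $a<s<b$. By Step 1 it also has $t$ interior to $B$. Thus $k+1$ is good, a contradiction.

**Step 3: the slope in $s$ does not depend on $m$.** Fix $p$ and write $G=\alpha(m)+s\beta(m)$. The functions $\alpha,\beta$ are continuous, being linear combinations of the convex functions $G(\cdot,a,p)$ and $G(\cdot,b,p)$.

Convolve in $m$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. This gives a smooth convex function $\alpha_\varepsilon(m)+s\beta_\varepsilon(m)$, for $m$ in a slightly shorter interval. Its Hessian determinant is $-\beta_\varepsilon'(m)^2$, and must be nonnegative. So $\beta_\varepsilon$ is constant. Letting $\varepsilon\to0$ shows that $\beta$ is constant. Hence there is a function $D$ such that
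$$G(m,b,p)-G(m,a,p)=D(p)\qquad(m\in I,\ p\in P). \tag{5}$$

**Step 4: differentiate in $p$.** The countably many concave functions $G(m,a,\cdot)$ and $G(m,b,\cdot)$, for $m\in I\cap\mathbb Q$, are each differentiable almost everywhere. Choose $p_*\in P$ at which all of them are differentiable. For each such $m$, let $t_m$ and $t_m'$ be minimizers in (4) at $(m,a,p_*)$ and $(m,b,p_*)$.

The affine function $p\mapsto f(m,t_m,a)+p\cdot t_m$ lies above $G(m,a,\cdot)$ and touches it at $p_*$. Hence $\nabla_pG(m,a,p_*)=t_m$, and likewise $\nabla_pG(m,b,p_*)=t_m'$. By (5),
$$t_m'-t_m=\nabla D(p_*).$$
So the horizontal segments from $(m,t_m,a)$ to $(m,t_m',b)$, for $m\in I\cap\mathbb Q$, are all parallel.

They are also flat. On each of them, the function
$$f(m,t,s)+p_*\cdot t-G(m,s,p_*)$$
is convex by Step 2, nonnegative by (4), and zero at both endpoints. It therefore vanishes on the segment. Since $G$ is affine in $s$, this makes $f$ affine there. ∎

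## 3. Proof of Theorem 1

**Lemma 3.** *Let $f:U\to\mathbb R$ be convex. The following statements cannot both hold.*

- **(A)** *$\mu_n$ is constant on every flat segment.*
- **(B)** *Every point of $U$ is the midpoint of a flat segment.*

*Proof.* Assume (A), and let $[x,x+v]$ be flat. By (1), the coefficient of $\tau^n$ in the constant polynomial $\mu_n(x+\tau v)$ is $(1-n)(-v_1)^n$. So $v_1=0$: every flat segment is horizontal. Now (1) gives
$$0=\mu_n(x+v)-\mu_n(x)=\sum_{j=2}^n\binom nj v_j\,(-x_1)^{n-j}.$$
Since $v\neq0$, the right side is a nonzero polynomial in the height $x_1$. Its roots depend only on the direction of $v$. Hence flat segments with a given direction occur at only finitely many heights. By Proposition 2, (B) fails. ∎

*Proof of Theorem 1.* Dimension $n$ is attained by
$$\mathcal R=\mathbb R^n,\quad \Gamma(x)=x,\quad L(r,y)=\sum_{j=1}^n(r_j-y^j)^2,\quad V_j(r,y)=y^j-r_j,\quad \psi=\mu_n. \tag{6}$$

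Suppose there is an identifiable elicitation with $d<n$. Put
$$\ell_r(x)=-\mathbb E_xL(r,Y),\qquad f(x)=\max_{r\in\mathcal R}\ell_r(x).$$
Each $\ell_r$ is affine and the maximum is attained, so $f$ is finite and convex. A report $r$ is optimal at $x$ exactly when $f(x)=\ell_r(x)$. We verify (A) and (B), contradicting Lemma 3.

(A) Let $r$ be optimal at the midpoint of a flat segment. On the segment, $f-\ell_r$ is affine, nonnegative and zero at the midpoint, so it vanishes. Thus $r$ is optimal on the whole segment, and $\mu_n=\psi(r)$ there.

(B) Let $x\in U$ and $r=\Gamma(x)$. The affine map $z\mapsto\mathbb E_zV(r,Y)\in\mathbb R^d$ vanishes at $x$. Since $d<n$, it vanishes on a segment with midpoint $x$. By (3), $\Gamma=r$ on this segment. So $f=\ell_r$ there, and the segment is flat. ∎

## 4. Further consequences

The proof did not need uniqueness of the optimal report, only that every optimal report links to the correct value. It used identification only to obtain (B). This gives the following extension, which also covers the standardized moments $s_n=\mu_n/\mu_2^{n/2}$.

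**Theorem 4.** *Let $T=\mu_n$ with $n\ge2$, or $T=s_n$ with $n\ge3$. Let $L$ be a real loss with report set $\mathcal R\subseteq\mathbb R^d$. For each $x\in U$, let $\Gamma(x)$ be a minimizer of $\mathbb E_xL(\cdot,Y)$, not necessarily the only one. Suppose a link $\psi$ satisfies $\psi(r)=T(x)$ whenever $r$ is a minimizer at $x$. Then $d\ge n$ in each of the following cases:*

1. *$\Gamma$ satisfies (3) for some $\mathbb R^d$-valued $V$;*
2. *$\Gamma$ is continuous on some nonempty open subset of $U$;*
3. *$\mathcal R=\mathbb R^d$ and each $L(\cdot,y_i)$ is convex.*

*In each case the bound is attained by the report and loss in (6), with link $T$.*

*Proof.* We may shrink $U$ to a ball, so in case 2 we assume that $\Gamma$ is continuous on $U$. Suppose $d<n$, and define $\ell_r$ and $f$ as above. We again verify (A) and (B).

(A) As before, $T$ is constant on every flat segment. This settles $T=\mu_n$.

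For $T=s_n$ we use the argument of [5, §5.1]. Since $s_n$ is continuous and strictly increasing in $x_n$, we can shrink $U$ further so that $s_n^2\notin\{0,(n-1)^2\}$ on $U$. If $s_n=c$ on $[x,x+v]$, then
$$\mu_n(x+\tau v)^2=c^2\mu_2(x+\tau v)^n$$
as polynomials in $\tau$. The coefficients of $\tau^{2n}$ give $(n-1)^2v_1^{2n}=(-1)^nc^2v_1^{2n}$, so $v_1=0$. Both central moments are then affine in $\tau$. The left side has degree at most two, while $c\ne0$ and $n\ge3$. So $\mu_2$ is constant on the segment, and hence so is $\mu_n$.

(B) Fix $x\in U$. Case 1 is as in Theorem 1.

In case 2 we use the Borsuk–Ulam theorem: a continuous map $S^{n-1}\to\mathbb R^d$ with $d<n$ takes equal values at some antipodal pair. Applied to a small sphere about $x$, it gives $v\ne0$ with $\Gamma(x-v)=\Gamma(x+v)=r$. On $[x-v,x+v]$, the function $f-\ell_r$ is convex, nonnegative and zero at both endpoints. So this segment is flat.

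In case 3 we follow [2, Lemma 11]. Let $r=\Gamma(x)$. The subdifferential of a finite sum of finite convex functions is the sum of their subdifferentials [7, Theorem 23.8]. Hence there are subgradients $g(y_i)\in\mathbb R^d$ of $L(\cdot,y_i)$ at $r$ with $\mathbb E_xg(Y)=0$. The report $r$ is optimal at every $z\in U$ with $\mathbb E_zg(Y)=0$. Since $d<n$, these points include a segment with midpoint $x$, and that segment is flat. ∎

Case 2 contains the lower bounds of both appendices of [5]. A $C^1$ report map is continuous. The unique minimizer of a definable loss on a definable report set is a definable map on any ball in $U$, so by cell decomposition it is continuous on a nonempty open set.

Case 2 also applies when the coordinates of $\Gamma$ are continuous and separately elicitable, since the sum of their losses elicits $\Gamma$. With $n=4$, it shows that kurtosis on five outcomes needs four such coordinates. This is the value conjectured by Lambert, Pennock and Shoham [6], in the formulation recalled in [5, §6].

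## References

1. S. Artstein-Avidan and Y. A. Rubinstein. Analysis of polarity. arXiv:1312.2516, 2013.
2. J. Finocchiaro, R. Frongillo and B. Waggoner. Unifying lower bounds on prediction dimension of consistent convex surrogates. arXiv:2102.08218, 2021.
3. R. Frongillo and I. A. Kash. On elicitation complexity and conditional elicitation. arXiv:1506.07212v1, 2015.
4. R. Frongillo and I. A. Kash. Elicitation complexity of statistical properties. *Biometrika* 108(4):857–879, 2021.
5. J. Jia. An unbounded gap between identification and identifiable elicitation: central moments. arXiv:2610.24009, 2026.
6. N. S. Lambert, D. M. Pennock and Y. Shoham. Eliciting properties of probability distributions. *Proceedings of the 9th ACM Conference on Electronic Commerce*, 129–138, 2008.
7. R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
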